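\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Absence of Replica Symmetry Breaking in the vortex-free XY model
in a random field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the lattice XY model in a random field with vortices excluded.
In two dimensions its glass fixed point is unstable to replica symmetry
breaking (RSB), which has been taken as a sign that RSB occurs
spontaneously. We prove that, at every temperature and disorder strength and
in every dimension $d\ge2$, the thermodynamic limit with periodic boundary
conditions is a single pure state. The order parameter proposed for RSB
vanishes, even when an attractive RSB source is removed only after the
thermodynamic limit. An exact identity shows that the susceptibility
found to diverge at $T_c$ is the second moment of a long wavelength response,
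and differs from the susceptibility of this order parameter.
\end{abstract}

\maketitle

In mean field theory a glass is described by a Gibbs measure which splits
into many pure states, a structure encoded in replica symmetry breaking
(RSB) \cite{mpv}. Whether this happens with short range interactions has been
debated for forty years. The droplet theory \cite{fh} proposes instead a
single state, up to symmetries, with rare large excitations. The two pictures
are hard to separate by perturbation theory or by simulations, and one would
like to decide between them in a finite dimensional glass for which there
are serious arguments on both sides.

The two dimensional random field XY model without vortices is such a system.
It describes flux lines pinned in a plane and crystal surfaces on a
disordered substrate. The replica symmetric renormalization group (RG) of
Cardy and Ostlund \cite{co} gives a glass phase for $T<T_c$, with
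$\ln^2|x|$ roughness \cite{td}, whereas the variational method gives one
step RSB \cite{gvm}. Le Doussal and Giamarchi (LG) \cite{lg} extended the RG
to couplings of Parisi form. They found that the Cardy-Ostlund fixed point is
unstable, and that the response to an RSB perturbation diverges as
$(T-T_c)^{-\gamma}$ with $\gamma=(\sqrt5-1)/2$. They proposed an order
parameter $Q_{ab}$ and concluded that RSB is spontaneous below $T_c$.
Kierfeld \cite{kierfeld} also found the instability, together with fixed
points of broken symmetry.

Later work has favored the symmetric theory. Its two loop roughness amplitude
agrees with simulations \cite{twoloop}, and so does a replica symmetric Bethe
ansatz for a related model of lines \cite{eb}. These calculations assume the
symmetry, however, and do not dispose of the instability. On the rigorous
side, fluctuations have been bounded from below at high temperature
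\cite{gs}. RSB has been excluded in the random field Ising and
Ginzburg-Landau models \cite{krz,chatterjee,iu}, where the field couples to a
variable whose connected correlations are positive. That method does not
apply here. The correlations of $\cos\psi$ and $\sin\psi$ have no sign, and
the height correlation which bounds them does not decay on average in two
dimensions.

In this paper we prove that there is no spontaneous RSB in this model, in
the sense of statements (i)--(iii) below. No small parameter is used. We
first show that the pure states of a sample must be ordered like points on a
circle. A family of this kind is too small to survive a weak change of the
disorder, unless it reduces to one point. The first step builds on the cluster
swapping of Sheffield \cite{sheffield}, who used it to order the states of
surfaces without disorder, and on the cluster counting of Aizenman, Kesten and
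Newman \cite{akn}. The second is a form of stochastic stability
\cite{ac,ad}, which is known to force a nontrivial family of states to be
infinite dimensional \cite{arch}.

We work on a periodic cubic lattice with $N=L^d$ sites, $d\ge2$, and take
\begin{equation}\label{ham}
H=\sum_e\Big[\frac c2(\nabla_e\psi)^2-\eta_e\nabla_e\psi\Big]
-\sum_x\zeta_x\cdot s_x ,\qquad s_x=(\cos\psi_x,\sin\psi_x).
\end{equation}
Here $e$ runs over edges and $\psi_x$ is real. Configurations which differ by
a global multiple of $2\pi$ are identified. The $\eta_e$ and the two
components of the $\zeta_x$ are independent centered Gaussians, of variances
$\Delta_0$ and $\Delta$. The order parameter of LG is
$Q_{ab}=2q_{ab}+\sum_{a'\ne a}q_{aa'}+\sum_{b'\ne b}q_{bb'}$, where $q_{ab}$
is the overlap of the gradients of replicas $a$ and $b$. A full row of
$q_{ab}$ sums to the connected correlation, which is $T/c$ by
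(\ref{var}) below. In our normalization the corresponding observable is thus
\begin{equation}\label{Q}
Q_{ab}=\frac{2T}{c}-D_{ab},\qquad
D_{ab}=\frac1N\sum_e(\nabla_e\psi_a-\nabla_e\psi_b)^2 .
\end{equation}
To apply the conjugate field we couple $n$ real replicas \cite{pv}:
\begin{equation}\label{source}
\frac{H_n}{T}=\sum_{a=1}^n\frac{H[\psi_a]}{T}
+\epsilon N\sum_{a<b}J_{ab}D_{ab},\qquad \epsilon\ge0 .
\end{equation}
We assume that $J_{ab}>0$ and that the permutations preserving $J$ act
transitively on the replicas. Any Parisi matrix has this form once a replica
symmetric constant is added. Brackets denote thermal averages and a bar the
disorder average.

Our result is that for all $T>0$, $\Delta>0$ and $\Delta_0\ge0$:

(i) Every infinite volume limit of the Gibbs measure of (\ref{ham}) is
almost surely a single pure state. The thermal variance of the spin overlap
$N^{-1}\sum_x\cos(\psi_{1,x}-\psi_{2,x})$ tends to zero in disorder average.

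(ii) The order parameter vanishes with its source:
\begin{equation}\label{main}
\lim_{\epsilon\to0^+}\ \limsup_{L\to\infty}\
\big|\overline{\langle Q_{ab}\rangle_\epsilon}\big|=0 .
\end{equation}

(iii) At $\epsilon=0$ one has $\overline{\langle|Q_{12}|\rangle}\to0$. For
each $\delta>0$ the thermal probability that $Q_{12}\ge\delta$ is
exponentially small in $N$, outside a set of samples of vanishing probability.

In a phase with RSB, $Q_{12}$ would have a nontrivial distribution of mean
zero. The attraction would select the upper end of this distribution, and
the limit (\ref{main}) would be positive.

We begin the proof by constructing the limiting measures. We set
$\kappa=c/T$ and absorb $1/T$ in $\zeta$, whose variance becomes
$g=\Delta/T^2$. Constants $C$ depend only on $d,n,J,\kappa,g$. Suppose that
the Boltzmann weight is multiplied by
\begin{equation}\label{tilt}
\exp\Big(\sum_x z_x\cdot S_x+X_f\Big),\qquad
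S_x=\sum_a s^a_x,\qquad X_f=\sum_{a,e}f_e\nabla_e\psi_a .
\end{equation}
The effect of $z$ is to replace $\zeta$ by $\zeta+z$. The field $f$ is
removed by the statistical tilt symmetry \cite{sts,hf}. One shifts all
replicas by $h$, where $\kappa\nabla h=\Pi f$, $h_0=0$, and $\Pi$ is the
orthogonal projector on gradients. This leaves $D_{ab}$ unchanged and rotates
each $\zeta_x$, which preserves the law of the disorder. Taking $f=\eta/T$
shows that we may set $\Delta_0=0$. For fixed $f$ it gives
$\overline{\ln\langle e^{X_f}\rangle}=n|\Pi f|^2/2\kappa$.

The random field changes the logarithm of the weight by at most
$n\sum_x|\zeta_x|$. Comparing with the Gaussian measure, we obtain for
$W=\frac\kappa4\sum_{a,e}(\nabla_e\psi_a)^2$ the bound
$\langle W\rangle\le\ln\langle e^W\rangle\le2n\sum_x|\zeta_x|+\frac12nN\ln2$.
Hence
\begin{equation}\label{energy}
\overline{\langle(\nabla_e\psi_a)^2\rangle}\le C .
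\end{equation}
Consider any sequence with $L\to\infty$ and $\epsilon\to0$, the case $n=1$
being allowed. By (\ref{energy}) the joint law of the disorder and of the
Gibbs measure is tight. Along a subsequence it converges to a translation
invariant law for a pair $(\zeta,\mu)$, as in the construction of metastates
\cite{aw}. This is the limit meant in (i), and the bar will now also denote
the average over this law. The conditional distributions in finite regions
are continuous in $\epsilon$, $\zeta$ and the boundary values. Therefore
$\mu$ is a Gibbs measure for $n$ {\it uncoupled} replicas in the sample
$\zeta$.

We use the following standard facts \cite{georgii}. Conditioning a Gibbs
measure on the tail $\sigma$-field decomposes it into pure, that is tail
trivial, Gibbs measures. Connected correlations of bounded local observables
tend to zero at large distance in a pure state. The pure states of uncoupled
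copies are exactly the products of pure states. We can thus write
$\mu=\int A\,dG(A)$ with $A=\alpha_1\otimes\dots\otimes\alpha_n$. By the
symmetry of $J$ all the $\alpha_a$ have the same law $G_1$.

Let $\mu_{z,f}$ be $\mu$ reweighted by (\ref{tilt}), with $z$ and $f$ of
finite support. On the torus
$\ln\langle e^{2X_f}\rangle-2\langle X_f\rangle$ is nonnegative with bounded
mean, and $\langle X_f\rangle$ is tight. So $\langle e^{2X_f}\rangle$ is
tight, and the reweighting commutes with the limit. Three properties follow.

(a) After a deterministic shift of the heights, the law of $\mu_{z,f}$ is
absolutely continuous with respect to that of $\mu$, and equal to it if
$z=0$. Indeed the relative density of a Gaussian translated by $z$ has an
$L^2$ norm independent of $L$.

(b) Let $z=t\xi/\sqrt{|B|}$, with $\xi$ an independent standard Gaussian
field in a box $B$. Then the laws of $\mu_{z,0}$ and $\mu$ differ by at most
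$Ct^2/\sqrt{|B|}$ in total variation. Indeed the variance of $2|B|$ Gaussians
has changed from $g$ to $g+t^2/|B|$, which costs a relative entropy of at most
$t^4/(2g^2|B|)$.

(c) For $X=\sum_a\nabla_e\psi_a$ one has
\begin{equation}\label{var}
\overline{\langle X^2\rangle_\mu-\langle X\rangle_\mu^2}=\frac{n}{\kappa d}.
\end{equation}
Indeed $\Pi_{ee}=(N-1)/dN\to1/d$, so by (a) the weight $e^{tX}$ increases
$\overline{\langle X\rangle}$ by $nt/\kappa d$. This increase is the integral
from $0$ to $t$ of the mean variance, which by (a) does not depend on the
weight. On the torus the same argument gives
$\overline{\langle D_{12}\rangle}=2(1-1/N)/\kappa$ at $\epsilon=0$.

We now compare two independent configurations $\psi,\psi'$ of the same
sample. Choose representatives and put $w=\psi-\psi'$. As in \cite{lupu},
interpolate $w$ along the edges by independent Brownian bridges, of variance
$2/\kappa$ per unit length. For an integer $k$, called a level, a
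$k$-cluster is a connected component of $\{w\ne2\pi k\}$ containing at least
one site. Its sign is that of $w-2\pi k$. To {\it flip} it is to replace $w$
by $4\pi k-w$ on it, at fixed $\psi+\psi'$. On its sites this reads
\begin{equation}\label{flip}
(\psi,\psi')\to(\psi'+2\pi k,\ \psi-2\pi k).
\end{equation}
The spins are exchanged, so the random field energy is unchanged. The elastic
weight is a function of $\psi+\psi'$ times a Wiener measure for $w$ on each
edge, and is unchanged by the reflection principle. Flipping the $k$-cluster
of a given site therefore preserves the law $P_0$ of two uncoupled replicas on
the torus. In infinite volume it preserves the product of any two Gibbs
measures, on the event that the cluster is finite. To see this, condition on
the outside of a box containing the cluster.

Let $\psi,\psi'$ be drawn independently from the one replica marginal of
$\mu$. We claim that {\it almost surely no level has infinite clusters of
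both signs}. Let $E_e^r$ be the following event. For some level $k$, the path
on the edge $e$ meets no other level, its ends lie on opposite sides of
$2\pi k$ at distances in $(1,2)$, and the $k$-clusters of both ends reach
distance $r$ in the maximum norm. We first show that this event is unlikely
for large $r$.

Go back to the torus, and let $P$ be the law of two independent draws from
the one replica marginal of (\ref{source}). Since the source term is
nonnegative, Jensen's inequality bounds the relative entropy:
\begin{equation}\label{ent}
\overline{{\rm Ent}(P|P_0)}\le
2\epsilon N\sum_{a<b}J_{ab}\overline{\langle D_{ab}\rangle_0}\le C\epsilon N .
\end{equation}
Put $\ell=r^{d+1}$, choose the representative of $w$ uniformly at random
modulo $2\pi\ell$, and call the multiples of $\ell$ marked levels. Let $R_y$
flip the cluster of the site $y$ at the marked level nearest to $w_y$. It is
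an involution preserving $P_0$. Define $\tilde P$ by replacing $dP/dP_0$ by
its conditional expectation on the events invariant under all the $R_y$. Then
$\tilde P$ is invariant under the flips, agrees with $P$ on invariant events,
and still obeys (\ref{ent}). Its disorder average is translation invariant.

An edge is called closed if its path meets a marked level, and open
otherwise. By (\ref{energy}) an edge meets a bounded mean number of levels,
so it is closed with probability at most $C/\ell$. Call $e=xy$ a
{\it contact} if its path meets exactly one marked level, both ends are at a
distance in $(1,2)$ from that level, and $x,y$ belong to distinct open
clusters which reach distance $r$. Being closed and being a contact are both
invariant under the flips. If the ends of a contact lie on opposite sides of
the level, $R_y$ brings them to the same side. Under $\tilde P$ they are thus
on the same side with conditional probability at least $1/2$. In that case
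$p_e\ge p_0(\kappa)>0$, where $p_e$ denotes the $P_0$ probability that $e$ is
open given the values on the sites.

Such edges can be counted by the method of \cite{akn}. Under $P_0$, given the
site values, the edges are independent. Take a box $B$ of side $r$, and let
$\mathcal C_1,\dots,\mathcal C_m$ be the open clusters of $B$ which touch its
inner boundary $\partial B$. For a set of sites $\mathcal C$, let
$y(\mathcal C)$ be the number of closed edges of $B$ meeting $\mathcal C$.
Let $\hat y(\mathcal C)$ be the sum of $1-p_e$ over all edges of $B$ meeting
$\mathcal C$. The sum $Z$ of $p_e$ over the edges joining two different
$\mathcal C_i$ is
\begin{equation}\label{count}
Z=\sum_i(y-\hat y)(\mathcal C_i)-(y-\hat y)\big(\cup_i\mathcal C_i\big),
\end{equation}
since exactly these edges are counted twice in the first term.

Explore, one edge at a time, the cluster of a given boundary site or that of
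the whole boundary. For any real $\lambda$ the quantity
$\exp[\lambda y-(e^\lambda-1)\hat y]$, computed on the edges seen so far, is
a supermartingale. It ends above $e^\Lambda$ with probability at most
$e^{-\Lambda}$. We use this with $\lambda\in(0,1]$ for each boundary site,
and with $-\lambda$ for the whole boundary. Except with probability
$2r^de^{-\Lambda}$, we get $y-\hat y\le\lambda y+\Lambda/\lambda$ for every
$\mathcal C_i$ and $\hat y-y\le\lambda y+2\Lambda/\lambda$ for their union.
Let $Y$ and $Y_\partial$ be the numbers of closed edges in $B$ and in
$\partial B$. As $\partial B$ is connected, $m\le1+Y_\partial$. Moreover
$Z=0$ unless $m\ge2$. Thus, with the same exception,
\begin{equation}\label{Z}
Z\le3\lambda Y+4\Lambda Y_\partial/\lambda .
\end{equation}

This bound carries over to $\tilde P$. Relative entropy with respect to a
product measure is superadditive over disjoint boxes. By (\ref{ent}), the
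conditional law of the edges of $B$ under $\tilde P$ therefore has a mean
entropy of at most $C\epsilon r^d$ relative to the independent law. This tends
to zero at fixed $r$, and so does the mean total variation distance. Choose
$\lambda=r^{-1/2}$ and $\Lambda=(3d+2)\ln r$, and use $Z\le dr^d$ when
(\ref{Z}) fails. In the limit the mean of $Z$ is at most
$Cr^{d-1/2}\ln r/\ell$. A given edge is then a contact with probability at
most $Cr^{-1/2}\ln r/\ell$, under $\tilde P$ and hence under $P$.

On the other hand, $E_e^r$ makes $e$ a contact if its level is marked and if
$w$ varies by less than $2\pi\ell$ within distance $r+1$ of $e$. The first
condition has conditional probability $1/\ell$. By (\ref{energy}) the second
fails with probability at most $Cr^d/\ell=C/r$. Since $E_e^r$ is local and
defined by strict inequalities, the resulting bound holds for the infinite
volume limit:
\begin{equation}\label{arm}
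\overline{{\rm Prob}(E_e^r)}\le C\,r^{-1/2}\ln r .
\end{equation}

The claim now follows. Suppose that some level has infinite clusters of both
signs with positive probability. Choose an infinite self-avoiding path in each,
and join the two by a shortest lattice path. There are countably many choices
for this finite junction, so one of them has positive probability. Resample
the values on its sites and the bridges on the adjacent edges. Their
conditional law has full support. With positive probability the two clusters
are then extended along the junction up to one edge $e$, for which $E_e^r$
holds for every $r$. This contradicts (\ref{arm}).

Let us deduce that the states are ordered. For almost every pair
$\alpha,\beta$ drawn from $G_1$, the claim holds under $\alpha\otimes\beta$.
Let $I^\pm$ be the set of levels with an infinite cluster of sign $\pm$. The
two sets are disjoint, $I^+$ contains every level below any of its elements,
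and $I^-$ every level above. They are unaffected by changes in a finite
region. By the zero-one law for the bridges, they are almost surely functions
of the site values. There are two cases.

Suppose first that almost surely each of $I^\pm$ is empty or equal to
$\mathbb Z$. On the event $I^-=\emptyset$, the cluster of the origin at the
$j$-th level above $w_0$ is finite. Flipping it turns this level into the
$j$-th level below $w_0$, and preserves both the measure and the event.
Hence, on this event, the cluster of the origin at the $j$-th level below is
also almost surely finite, for every $j$. This forces $I^+=\emptyset$, since
at a low enough level the origin would join any infinite positive cluster.
By symmetry, both sets are almost surely empty. Now take the level nearest to
$w_0$, and flip all its clusters which meet a given finite set containing the
origin. This exchanges $\psi$ and $\psi'$ on that set, up to a global multiple
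of $2\pi$. Hence $\alpha=\beta$.

In the remaining case one of the sets, say $I^+$, has a finite endpoint with
positive probability. Fix a representative $\psi'$ for which this happens
with positive $\alpha$ probability, hence with probability one. The number
$\max I^+$ is a tail function of $\psi$ and increases by one when $2\pi$ is
added to $\psi$. Choosing the representative for which it vanishes lifts
$\alpha$ to a pure Gibbs measure for the real heights themselves. The same
holds for $\beta$. Take any such lifts, still denoted $\alpha,\beta$, and
let $F^\alpha_x$ be the distribution function of $\psi_x$. Write
$\beta\preceq\alpha$ when $F_x^\alpha\le F_x^\beta$ for all $x$.

The product of the lifts is tail trivial. At each level $k$, one of the two
signs therefore has almost surely no infinite cluster. If it is the negative
sign, then either $\psi_x>\psi'_x+2\pi k$, or the cluster of $x$ is finite and
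(\ref{flip}) exchanges these two numbers. Thus $\beta+2\pi k\preceq\alpha$.
The other sign gives the opposite relation. Neither relation can hold for all
$k$, so after a translation of one lift
\begin{equation}\label{order}
\beta\preceq\alpha\preceq\beta+2\pi,\qquad
u_x\equiv\int(F^\beta_x-F^\alpha_x)\,d\psi\in[0,2\pi].
\end{equation}
Put $M^\alpha_x=\langle s_x\rangle_\alpha$. Coupling the two laws of $\psi_x$
monotonically gives $|M_x^\alpha-M_x^\beta|\le\min(u_x,2)$.

It follows that $j\ge2$ distinct states drawn from $G_1$ can almost surely be
arranged in a chain
$\beta_1\preceq\dots\preceq\beta_j\preceq\beta_1+2\pi$. At each site the $j$
gaps $u_x$ add up to $2\pi$. For a box $B$ we write
$(v,v')=\sum_{x\in B}v_x\cdot v'_x$ and $\|v\|^2=(v,v)/|B|$. Then, with
$\beta_{j+1}=\beta_1+2\pi$,
\begin{equation}\label{chain}
\sum_{i=1}^j\|M^{\beta_{i+1}}-M^{\beta_i}\|^2\le4\pi .
\end{equation}
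So the support of the law of $(M^\alpha_x)_{x\in B}$ contains at most
$1+4\pi/\delta^2$ points at mutual distances larger than $\delta$,
{\it whatever the size of} $B$. Dudley's inequality \cite{dudley} bounds the
mean supremum of a centered Gaussian process by a constant times
$\int\sqrt{\ln\mathcal N(\delta)}\,d\delta$, where $\mathcal N$ is the
covering number in the metric of its increments. The support has diameter at
most $2$, so for a standard Gaussian field $\xi$ in $B$
\begin{equation}\label{width}
{\rm E}_\xi\sup_M(\xi,M)\le C\sqrt{|B|},
\end{equation}
the supremum being taken over the support.

We can now show that the states do not differ. For a component $A$ of $\mu$
let $M^A=\langle S\rangle_A=\sum_aM^{\alpha_a}$, and define
\begin{equation}
V(\mu)=\int\|M^A-\langle S\rangle_\mu\|^2\,dG(A).
\end{equation}
By translation invariance $\overline V$ does not depend on $B$. Add the field
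$z=\theta\xi$, with $\theta=t/\sqrt{|B|}$, and denote the perturbed
quantities by an index $\xi$. The pure components of $\mu_\xi$ are the
reweighted $A$. With $\sigma=S-M^A$, their magnetizations and weights are
\begin{equation}\label{new}
M_\xi^A-M^A=\frac{\langle\sigma\,e^{\theta(\xi,\sigma)}\rangle_A}
{\langle e^{\theta(\xi,\sigma)}\rangle_A},\qquad
\frac{dG_\xi}{dG}=
\frac{\langle e^{\theta(\xi,S-\langle S\rangle_\mu)}\rangle_A}
{\langle e^{\theta(\xi,S-\langle S\rangle_\mu)}\rangle_\mu}.
\end{equation}
Both denominators are at least one by Jensen's inequality, and $S$ is bounded.
Squaring and integrating over $\xi$ gives
\begin{equation}
{\rm E}_\xi\|M_\xi^A-M^A\|^2\le
e^{Ct^2}\frac{\langle|(\sigma,\sigma')|\rangle_{A\otimes A}}{|B|},\qquad
{\rm E}_\xi\Big(\frac{dG_\xi}{dG}\Big)^2\le e^{Ct^2}.
\end{equation}
The second moment of $(\sigma,\sigma')/|B|$ is the average over $x,y\in B$ of
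the squared connected correlations of $S_x$ and $S_y$ in $A$. Its mean over
states and samples tends to zero as $B$ grows, by clustering, translation
invariance and bounded convergence. By the Cauchy-Schwarz inequality, at
fixed $t$,
\begin{equation}\label{rigid}
\overline{{\rm E}_\xi\int\|M_\xi^A-M^A\|\,dG_\xi}\to0 .
\end{equation}
The perturbation thus changes the weights of the states but hardly their
magnetizations.

Now $M^A$ is a function of the configuration, through its tail, and does not
depend on $\xi$. A Gaussian integration by parts gives
\begin{equation}\label{parts}
{\rm E}_\xi\int(\xi,M^A)\,dG_\xi=
\theta\,{\rm E}_\xi\int
\big(M^A,\,M^A_\xi-\langle S\rangle_{\mu_\xi}\big)\,dG_\xi .
\end{equation}
The left side is at most $C\sqrt{|B|}$ by (\ref{width}). Divide by
$\theta|B|$, and use (\ref{rigid}) to replace $M^A$ by $M^A_\xi$ on the
right. This yields $\overline{{\rm E}_\xi V(\mu_\xi)}\le C/t+o(1)$. But $V$ is
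bounded, so by (b) the left side of this inequality tends to $\overline V$.
Since $t$ is arbitrary,
\begin{equation}\label{zero}
\overline V=0 .
\end{equation}
Almost all components of $\mu$ have the same $\langle S_x\rangle$ at every
site.

They also have the same $\langle\sum_a\nabla_e\psi_a\rangle$. Draw $A$ and
$A'$ independently. Let $u^a_x$ be the gap (\ref{order}) between $\alpha_a$
and $\alpha'_a$, set to zero if these states coincide. Gradients are
integrable by (\ref{energy}), and
$\langle\psi_x-\psi_y\rangle=\int(F_y-F_x)\,d\psi$. Hence $\nabla_eu^a$ is the
difference of the mean gradients in the two states. In each state an
integration by parts in $\psi_x$ gives
\begin{equation}\label{motion}
\kappa\sum_{y\sim x}\langle\psi_y-\psi_x\rangle
=\zeta_{x,1}\langle\sin\psi_x\rangle-\zeta_{x,2}\langle\cos\psi_x\rangle .
\end{equation}
Summing over replicas and using (\ref{zero}), we find that $\sum_au^a$ is
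harmonic on the lattice. It is bounded, hence constant, as required.

To prove (i), take $n=1$. The property that almost all components share their
mean spins and mean gradients is invariant under shifts of the heights. By (a)
it holds almost surely for every $\mu_{z,f}$ with rational $z,f$. For two
components of $\mu$, the logarithms of the averages of (\ref{tilt}) therefore
have the same derivatives in $(z,f)$ at all rational points. These functions
are finite, smooth and zero at the origin, so they coincide. The joint laws of
spins and gradients are then the same, and $\mu$ is pure. Finally, the spin
overlap on the torus is the average of its values in the translates of a box
$B$. Its mean thermal variance is at most that in one box. The latter vanishes
when $L\to\infty$ and then $|B|\to\infty$, by clustering in $\mu$.

To prove (ii), take $n\ge2$. The variable $X$ in (\ref{var}) has the same
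mean in almost all components. Its variance is therefore the $G$ average of
the sum of the variances of $\nabla_e\psi$ in $\alpha_1,\dots,\alpha_n$. By
symmetry each term has mean $1/\kappa d$. The replicas are independent within
a component, so
\begin{equation}\label{lower}
\overline{\langle(\nabla_e\psi_a-\nabla_e\psi_b)^2\rangle_\mu}
\ge\frac2{\kappa d}.
\end{equation}
By lower semicontinuity,
$\liminf\overline{\langle D_{ab}\rangle_\epsilon}\ge2/\kappa$ along any
sequence $L\to\infty$, $\epsilon\to0$. On the other hand
$\sum J_{ab}\langle D_{ab}\rangle_\epsilon$ decreases with $\epsilon$, so its
mean is at most $(2/\kappa)\sum J_{ab}$. As all $J_{ab}$ are positive, every
$\overline{\langle D_{ab}\rangle_\epsilon}$ tends to $2/\kappa=2T/c$. The
sequence was arbitrary, and (\ref{main}) follows.

To prove (iii), apply (ii) with $n=2$ and $J_{12}=1$. For a small fixed
$\epsilon$ and large $L$,
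\begin{equation}
\overline{\ln\langle e^{\epsilon NQ_{12}}\rangle_0}
\le\epsilon N\,\overline{\langle Q_{12}\rangle_\epsilon}
\le\epsilon N\delta/3 .
\end{equation}
The logarithm has a gradient of norm at most $4\sqrt N$ in $\zeta$, so its
variance is $O(N)$ by the Gaussian Poincar\'e inequality. For all but a
vanishing fraction of samples, Markov's inequality then bounds the thermal
probability of $Q_{12}\ge\delta$ by $e^{-\epsilon\delta N/2}$. Since
$Q_{12}\le2/\kappa$ and $\overline{\langle Q_{12}\rangle_0}=2/\kappa N$, we
obtain $\overline{\langle|Q_{12}|\rangle_0}\to0$. This completes the proof.

It remains to see what the divergence found by LG measures. Let $K$ be the
thermal covariance matrix of the gradients in one sample. Add to the action of
uncoupled replicas the term
$-\frac\kappa2\sum_{a\ne b}\delta k_{ab}\sum_e\nabla_e\psi_a\nabla_e\psi_b$,
with $\delta k$ symmetric and of zero row sums. Each gradient in this term can
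be replaced by its deviation from the thermal mean. Let $v_q$ be the
normalized gradient of a plane wave. In the first order response of the
correlation of this mode between replicas $a$ and $b$, only the pair $ab$
contributes. Dividing the response by its value without disorder, and then
summing over modes, one finds exactly
\begin{equation}\label{chi}
\chi'(q)=\kappa^2\,\overline{|Kv_q|^2},\qquad
\delta\overline{\langle Q_{ab}\rangle}
=\frac{2\,\delta k_{ab}}{\kappa}\,\frac1N\sum_{q\ne0}\chi'(q).
\end{equation}
The susceptibility $\chi'$ of LG is the limit $q\to0$ of the first quantity.
The response field $\kappa Kv_q$ has mean $v_q$ by the tilt symmetry, so a
large $\chi'$ means that the response to a smooth force depends strongly on
the disorder. Related fluctuations of susceptibilities were found by Hwa and
Fisher \cite{hf}. The susceptibility of $Q_{ab}$ is instead the average over
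all $q$. At the perturbative level, which is no part of the proof above, one
can stop the one loop flow of LG at the scale $1/q$. This gives
$\chi'(q)\sim[\ln(1/q)]^\gamma$ at $T_c$, and $\chi'(q)\sim q^{-2|\tau|}$
just below, with $\tau=(T-T_c)/T$. Both singularities are integrable. The
unstable direction of the flow is thus compatible with a finite response of
the order parameter.

To conclude, the vortex-free random field XY model has a single pure state in
each thermodynamic limit with periodic boundary conditions, and its RSB order
parameter vanishes. This excludes the equilibrium RSB inferred from the
variational method and from the RG instability in two dimensions. It applies
equally to the scalar model of the Bragg glass in three. The proof gives no
rate for the decay of correlations, and does not treat sources which make
replicas repel each other. It also leaves open a rigorous derivation of the
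$\ln^2|x|$ roughness and of the divergence of $\chi'(q)$. If they hold, as
the RG predicts, both are properties of a single state.

\end{document}
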